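\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the continuity correction for barrier options
in jump-diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dia and Lamberton's continuity correction for barrier
options in jump-diffusion models. For a Brownian bridge, conditioning on the first
and last visits to the barrier gives an exact formula for the probability that the
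monitoring dates miss a crossing. The correction follows by dominated convergence,
and it passes to jump-diffusions by taking products. No limit theorem for overshoots
or for the discretized maximum is used.
\end{abstract}

\noindent{\bf Key words.} Barrier option, Brownian bridge, continuity correction,
jump-diffusion, last passage time.

\smallskip
\noindent{\bf AMS subject classifications.} 60G51, 60J65, 91G20

\section{Introduction}\label{sec:intro}

Broadie, Glasserman and Kou \cite{BGK} and Kou \cite{Kou} showed that, in the
Black--Scholes model, monitoring a barrier at $n$ dates has the same effect on an
option price, up to $o(1/\sqrt n)$, as moving a continuously monitored barrier by an
explicit amount. Dia and Lamberton \cite{DL} proved that the same shift works for
jump-diffusions. This paper gives a short proof of their theorem.

The proofs in \cite{BGK,Kou} use the limiting overshoot of a Gaussian random walk, as
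in Siegmund's corrected diffusion approximations \cite{Siegmund}. Dia and Lamberton
start from the work of Asmussen, Glynn and Pitman \cite{AGP} on the discretized
maximum. They represent the path around its maximum by Bessel processes and control
this representation through a long series of estimates. Bisewski and Ivanovs
\cite{BI} later found the asymptotic probability of a missed crossing for a much
larger class of L\'evy processes. Their argument combines the zooming-in limit at the
supremum \cite{Ivanovs} with a uniform integrability theorem, and needs substantial
further work to pass to a fixed barrier.

Our starting point is an exact formula. We cut a Brownian bridge at its first and
last visits to the barrier. If both endpoints lie below the barrier, the crossing is
missed exactly when the middle piece is below the barrier at every monitoring date.
That piece is again a Brownian bridge, and if its duration is $L$ grid steps, the
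probability in question is at most $1/L$. This single estimate provides all the
domination that we need. The Bessel process appears only at the end, to identify the
constant.

Several ingredients are borrowed. Conditioning on the jump times and on the positions
at those times is the strategy of \cite{DL}. We condition on the left limits as well,
as is usual in the simulation of barrier options \cite{MA}, so that the probabilities
factorize. Averaging over the position of the grid is already present in
\cite{AGP,DL}. The correction for a random walk with a fixed endpoint goes back to
Siegmund \cite{Siegmund}, and Proposition~\ref{prop:bridge}(ii) is a version of it for
a shifted grid. None of the results of these works is used in the proof. Apart from
basic properties of Brownian motion and its bridges, we rely only on Slepian's
inequality and on two classical path decompositions, stated where they are needed.

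Section~\ref{sec:results} contains the theorem and its application to option prices.
Section~\ref{sec:estimates} gives two estimates for the Brownian bridge, and
Section~\ref{sec:visits} proves the correction for a single bridge. The constant is
identified in Section~\ref{sec:Bessel}, and the jumps are added in
Section~\ref{sec:jumps}.

\section{Continuity correction formulas}\label{sec:results}

Fix a maturity $T>0$ and let
\begin{equation}\label{model}
X_t=\gamma t+\sigma B_t+\sum_{i=1}^{N_t}Y_i,\qquad 0\le t\le T,
\end{equation}
with $\gamma\in\R$ and $\sigma>0$. The standard Brownian motion $B$, the Poisson
process $N$ and the i.i.d.\ sequence $(Y_i)$ are independent. Write
\[
M_T=\sup_{0\le t\le T}X_t,\qquad M_T^n=\max_{0\le k\le n}X_{kT/n}.
\]
Take two independent three-dimensional Bessel processes $R_1,R_2$ started at $0$, and
put $\check R(t)=R_1(t)$ and $\check R(-t)=R_2(t)$ for $t\ge0$. With $U$ uniform on
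$[0,1]$ and independent of $\check R$, set
\[
R=\min_{j\in\Z}\check R(U+j),\qquad \beta_1=\E R,\qquad
\delta_n=\sigma\beta_1\sqrt{T/n}.
\]
It is known that $\beta_1=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$ \cite{AGP}, but we
shall not need this value.

\begin{thm}\label{thm:main}
Let $X$ be given by \eqref{model}, let $x>0$, and let $g:\R\to\R$ be a bounded Borel
function. As $n\to\infty$,
\begin{equation}\label{main}
\E\left[g(X_T)\ind_{\{M_T\ge x>M_T^n\}}\right]
=\E\left[g(X_T)\ind_{\{M_T\ge x>M_T-\delta_n\}}\right]+o(1/\sqrt n).
\end{equation}
The remainder is uniform over $\|g\|_\infty\le1$, and $x$ may be replaced by any
sequence $x_n\to x$.
\end{thm}

Formula \eqref{main} is Theorem 2.1 of \cite{DL}. That theorem assumes that $X$ is
integrable, which is not required here. Since $M^n_T\le M_T$, adding
$\E[g(X_T)\ind_{\{M_T<x_n\}}]$ to both sides gives the equivalent form
\begin{equation}\label{main2}
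\E\left[g(X_T)\ind_{\{M_T^n<x_n\}}\right]
=\E\left[g(X_T)\ind_{\{M_T<x_n+\delta_n\}}\right]+o(1/\sqrt n).
\end{equation}
The formulas of \cite{DL} for option prices follow as in that paper.

\begin{prop}\label{prop:options}
Suppose that the stock price is $S_t=S_0e^{X_t}$ under the pricing measure, with
$\E e^{X_T}<\infty$. Let $V(H)$ be the price of a continuously monitored barrier call
or put with barrier $H$ and no rebate, and let $V^n(H)$ be its price when the barrier
is monitored at the dates $kT/n$. Then
\[
V^n(H)=V(He^{\pm\delta_n})+o(1/\sqrt n),\qquad
V(H)=V^n(He^{\mp\delta_n})+o(1/\sqrt n),
\]
with the upper signs for up options ($H>S_0$) and the lower signs for down options
($H<S_0$).
\end{prop}

\begin{proof}
For an up-and-out put, apply \eqref{main2} with $x_n=\log(H/S_0)$ and with
$x_n=\log(H/S_0)-\delta_n$. The payoff of a call is $e^{X_T}g(X_T)$ with $g$ bounded.
Under the probability with density $e^{X_T}/\E e^{X_T}$, the process $X$ still has
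the form \eqref{model} with the same $\sigma$, so the same argument applies. For down
options, apply \eqref{main2} to $-X$. Finally, a knock-in option is the difference of
a vanilla option and a knock-out option.
\end{proof}

\section{Estimates for the Brownian bridge}\label{sec:estimates}

Let $p_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t}$. The time at which a standard Brownian motion
first hits $z>0$ has density
\[
f_z(t)=\frac zt\,p_t(z)=-\partial_zp_t(z)\quad(t>0),\qquad f_z(t)=0\quad(t\le0).
\]
Recall that $f_z*f_w=f_{z+w}$. Since $f_z(t)=z^{-2}f_1(t/z^2)$, the map
$(z,t)\mapsto f_z(t)$ is continuous on $(0,\infty)\times\R$, and it is bounded when
$z$ stays away from $0$.

In this section and the next, $Z$ is a Brownian bridge on $[a,b]$, with unit diffusion
coefficient, from $y_0$ to $y_1$. We put
\[
m=\max_{[a,b]}Z,\qquad \ell=b-a,\qquad y=y_1-y_0,\qquad
\kappa=\frac{|y|}{\ell}+\frac1{\sqrt\ell}.
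\]
By the reflection principle, $\P(m\ge u)=p_\ell(2u-y_0-y_1)/p_\ell(y)$ for
$u\ge y_0\vee y_1$. Thus $m$ has density
\begin{equation}\label{density}
\varphi(u)=\frac{2f_{2u-y_0-y_1}(\ell)}{p_\ell(y)},\qquad u>y_0\vee y_1.
\end{equation}
For $\xi>|y|$, put $\eta=\sqrt{\xi^2-y^2}$. Then $\xi\le|y|+\eta$, and so
\begin{equation}\label{kappa}
\frac{f_\xi(\ell)}{p_\ell(y)}=\frac\xi\ell\,e^{-\eta^2/2\ell}\le\kappa .
\end{equation}
In particular, $\varphi\le2\kappa$.

For real $s<r$, let $q(s,r)$ be the probability that a Brownian bridge on $[s,r]$ from
$0$ to $0$ is negative at every integer of the open interval $(s,r)$.

\begin{lemma}\label{lem:q}
We have $q(s,r)\le\min\{1,1/(r-s)\}$.
\end{lemma}

\begin{proof}
First let $s$ and $r$ be integers, with $k=r-s$. We use the classical cyclic argument
(see \cite{Spitzer}). The $k$ unit increments of the bridge are exchangeable and sum
to $0$. The values at $s,\dots,r-1$ are almost surely distinct, and a cyclic shift of
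the increments shifts the position of the largest value cyclically. This position is
therefore uniform, and $q(s,r)=1/k$.

In general, the correlation of the values of the bridge at times $i<j$ in $(s,r)$ is
\[
\sqrt{\frac{i-s}{j-s}\cdot\frac{r-j}{r-i}}\,.
\]
It increases when $(s,r)$ is enlarged to $(\lfloor s\rfloor,\lceil r\rceil)$, an
interval that contains the same integers. Slepian's inequality \cite{Slepian} states
that the probability that all coordinates of a centered Gaussian vector are negative
does not decrease when the correlations increase. Hence
$q(s,r)\le q(\lfloor s\rfloor,\lceil r\rceil)=1/(\lceil r\rceil-\lfloor s\rfloor)$,
which proves the lemma.
\end{proof}

We can now define
\begin{equation}\label{beta}
c(u)=\int_0^\infty q(u,u+L)\,p_L(0)\,dL,\qquad \beta=\frac12\int_0^1c(u)\,du.
\end{equation}
The function $c$ has period $1$, and $c\le4/\sqrt{2\pi}<2$ by Lemma~\ref{lem:q}. In
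particular, $\beta<1$.

\section{Conditioning with respect to the first and last visits to the barrier}
\label{sec:visits}

Given $h>0$ and a level $x\notin\{y_0,y_1\}$, let $A_h(x)$ be the event that $Z$ visits
$x$, and that $Z_t<x$ for every $t\in h\Z$ strictly between the first and the last
visit.

\begin{lemma}\label{lem:exact}
With $z=|x-y_0|$ and $w=|x-y_1|$, we have
\begin{equation}\label{exact}
\P(A_h(x))=\frac1{p_\ell(y)}\iint_{a<s<r<b}
f_z(s-a)\;p_{r-s}(0)\,q\!\left(\frac sh,\frac rh\right)f_w(b-r)\,ds\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Up to any time $t<b$, the law of $Z$ has density $p_{b-t}(y_1-Z_t)/p_\ell(y)$ with
respect to that of Brownian motion started from $y_0$ at time $a$. By the strong Markov
property, the first visit to $x$ has the (possibly defective) density
\[
f_z(s-a)\,p_{b-s}(w)/p_\ell(y),\qquad a<s<b,
\]
and given that it occurs at $s$, the path on $[s,b]$ is a bridge from $x$ to $y_1$.

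Apply the same fact to the time reversal of this new bridge. The last visit to $x$ has
conditional density
\[
f_w(b-r)\,p_{r-s}(0)/p_{b-s}(w),\qquad s<r<b.
\]
This has total mass $1$, by the first passage decomposition of $p_{b-s}(w)$. Given
both visits, the path on $[s,r]$ is a bridge from $x$ to $x$. By scaling, it is below
$x$ on $h\Z\cap(s,r)$ with probability $q(s/h,r/h)$. Multiplying the three factors
gives \eqref{exact}.
\end{proof}

Let $m^h$ be the maximum of $Z$ on $h\Z\cap[a,b]$, with $\max\emptyset=-\infty$. The
error of the continuity correction for the bridge is
\begin{align}
D_h(x)&=\P(m^h<x)-\P(m<x+\beta\sqrt h)\notag\\
&=\P(m^h<x\le m)-\P(x\le m<x+\beta\sqrt h).\label{D}
\end{align}

\begin{prop}\label{prop:bridge}
Let $x\notin\{y_0,y_1\}$.
\begin{enumerate}
\item[\rm(i)] For every $h>0$, we have $|D_h(x)|\le3\kappa\sqrt h$.
\item[\rm(ii)] If $x_h\to x$ as $h\to0$, then $D_h(x_h)=o(\sqrt h)$.
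\end{enumerate}
\end{prop}

\begin{proof}
(i) The second probability in \eqref{D} is at most $2\kappa\sqrt h$, because
$\varphi\le2\kappa$ and $\beta<1$. It remains to bound the first by $3\kappa\sqrt h$.
If $h>\ell$, then $\kappa\sqrt h>1$ and there is nothing to prove. If $h\le\ell$, then
$[a,b]$ contains a grid point, so $m^h<x\le m$ forces a visit to $x$ and implies
$A_h(x)$. For $t=r-s$, Lemma~\ref{lem:q} gives
\[
p_t(0)\,q\!\left(\frac sh,\frac rh\right)\le p_t(0)\min\{1,h/t\}
\le3p_t(0)\left(1-e^{-h/2t}\right)=3\int_0^{\sqrt h}f_v(t)\,dv.
\]
With this bound, \eqref{exact} becomes a convolution. Since $f_z*f_v*f_w=f_{z+v+w}$ and
$z+w\ge|y|$, we obtain from \eqref{kappa}
\[
\P(A_h(x))\le3\int_0^{\sqrt h}\frac{f_{z+v+w}(\ell)}{p_\ell(y)}\,dv\le3\kappa\sqrt h .
\]

(ii) Suppose first that $x<y_0\vee y_1$. Then $\P(m<x_h+\beta\sqrt h)=0$ for small $h$.
At a grid point within distance $h$ of the higher endpoint, $Z$ has variance at most
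$h$, and its mean tends to $y_0\vee y_1$. Chebyshev's inequality gives
$\P(m^h<x_h)=O(h)$.

Now suppose that $x>y_0\vee y_1$. For small $h$, the path is below $x_h$ before its
first visit and after its last visit to that level. So
$\P(m^h<x_h\le m)=\P(A_h(x_h))$. Put $z_h=x_h-y_0$ and $w_h=x_h-y_1$. The substitution
$r=s+hL$ in \eqref{exact} yields
\[
\frac{p_\ell(y)}{\sqrt h}\,\P(A_h(x_h))=\int_a^b\!\!\int_0^\infty
f_{z_h}(s-a)f_{w_h}(b-s-hL)\,q\!\left(\frac sh,\frac sh+L\right)p_L(0)\,dL\,ds.
\]
The product of the first two factors converges boundedly to $F(s)=f_z(s-a)f_w(b-s)$.
The product of the last two is at most $\min\{1,1/L\}\,p_L(0)$, which is integrable.
By dominated convergence, the right-hand side is
\[
\int_a^bF(s)\,c(s/h)\,ds+o(1).
\]
As $c$ is bounded and periodic with mean $2\beta$, this converges to
$2\beta\int_a^bF(s)\,ds=2\beta f_{z+w}(\ell)$. (This form of the Riemann--Lebesgue lemma
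is clear for step functions $F$, and extends by approximation in $L^1$.) Since
$z+w=2x-y_0-y_1$, comparison with \eqref{density} shows that
\[
\P(m^h<x_h\le m)=\beta\sqrt h\,\varphi(x)+o(\sqrt h).
\]
The second probability in \eqref{D} has the same expansion, because $\varphi$ is
continuous at $x$.
\end{proof}

\section{Representation of the constant using the Bessel process}\label{sec:Bessel}

We consider continuous paths $\omega$ with a finite lifetime $L(\omega)$. Let $Q_L$ be
the law of the Brownian bridge on $[0,L]$ from $0$ to $0$. For $v>0$, run a standard
Brownian motion from $0$ until it hits $v$, and continue with the time reversal of an
independent copy of this piece. Call $P_v$ the law of the resulting path. We use two
classical facts.
\begin{itemize}
\item \emph{Williams' time reversal} (\cite{Williams}; \cite[Chapter VII, \S4]{RY}).
A three-dimensional Bessel process started at $0$, read backwards from its last visit
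to $v$, is a Brownian motion started at $v$ and run until it hits $0$.
\item \emph{The decomposition of the bridge at its maximum}, in the integrated form
known as the agreement formula (Pitman and Yor \cite{PY}):
\begin{equation}\label{agreement}
\int_0^\infty Q_L\;p_L(0)\,dL=2\int_0^\infty P_v\,dv.
\end{equation}
The normalization can be read from the lifetimes, since
$2\int_0^\infty f_{2v}(L)\,dv=p_L(0)$.
\end{itemize}

\begin{lemma}\label{lem:beta}
The constant $\beta$ of \eqref{beta} equals $\beta_1$.
\end{lemma}

\begin{proof}
Let $\Phi(\omega)$ be the Lebesgue measure of the set of $u\in[0,1]$ such that $\omega$
is negative at every point of $(\Z-u)\cap(0,L(\omega))$. Then
$Q_L(\Phi)=\int_0^1q(u,u+L)\,du$.

Fix $v>0$, and let $\Lambda_i$ be the time of the last visit of $R_i$ to $v$. By
Williams' time reversal, the path
\[
\omega_t=v-\check R(t-\Lambda_2),\qquad 0\le t\le\Lambda_1+\Lambda_2,
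\]
has law $P_v$. Outside $[-\Lambda_2,\Lambda_1]$ we have $\check R>v$, and
$\check R(t)\to\infty$ as $|t|\to\infty$. Hence, almost surely, $R>v$ if and only if
$\omega$ is negative on $(U+\Lambda_2+\Z)\cap(0,L(\omega))$. Given $\check R$, the
variable $U+\Lambda_2$ is uniform modulo $1$, so $\P(R>v)=P_v(\Phi)$. Integrating in $v$
and using \eqref{agreement}, we get
\[
\beta_1=\int_0^\infty P_v(\Phi)\,dv=\frac12\int_0^\infty Q_L(\Phi)\,p_L(0)\,dL=\beta.
\qedhere
\]
\end{proof}

\section{Conditioning with respect to the jumps}\label{sec:jumps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{main2}. After dividing $X$ and $x_n$ by $\sigma$, we may assume that
$\sigma=1$, and we may also assume that all $x_n$ are positive. Put $h=T/n$, so that
$\delta_n=\beta\sqrt h$ by Lemma~\ref{lem:beta}.

Let $t_1<\dots<t_{N_T}$ be the jump times of $N$ in $[0,T]$, and set $t_0=0$ and
$t_{N_T+1}=T$. Let $\G$ be the $\sigma$-field generated by $N$, the $Y_i$ and the values
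$B_{t_j}$, $j\le N_T+1$. Then $X_T$ is $\G$-measurable. Given $\G$, the restrictions of
$X$ to the intervals $[t_j,t_{j+1})$, extended by continuity, are independent Brownian
bridges from $X_{t_j}$ to $X_{t_{j+1}-}$. We write $m_j$, $m_j^h$, $\ell_j$, $\kappa_j$
and $D_h^j$ for the quantities of Sections~\ref{sec:estimates} and~\ref{sec:visits}
attached to the $j$th bridge.

Almost surely, no jump time is a rational multiple of $T$, so $M_T=\max_jm_j$ and
$M_T^n=\max_jm_j^h$. Also, almost surely, no endpoint of a bridge equals $x$ or any
$x_n$. Indeed $X_0=0$, and the other endpoints have Gaussian densities given $N$ and the
$Y_i$. By conditional independence,
\begin{align*}
\Delta_n&:=\P(M_T^n<x_n\mid\G)-\P(M_T<x_n+\delta_n\mid\G)\\
&\phantom{:}=\prod_{j=0}^{N_T}\P(m_j^h<x_n\mid\G)
-\prod_{j=0}^{N_T}\P(m_j<x_n+\beta\sqrt h\mid\G).
\end{align*}
All the factors lie in $[0,1]$, so $|\Delta_n|\le\sum_j|D_h^j(x_n)|$.
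Proposition~\ref{prop:bridge} now shows that, almost surely,
\[
\sqrt n\,\Delta_n\to0\qquad\text{and}\qquad
\sqrt n\,|\Delta_n|\le3\sqrt T\sum_{j=0}^{N_T}\kappa_j.
\]

This bound is integrable. Given $N$, the increment $X_{t_{j+1}-}-X_{t_j}$ is normal with
mean $\gamma\ell_j$ and variance $\ell_j$, so
$\E(\kappa_j\mid N)\le|\gamma|+2/\sqrt{\ell_j}$. Given $N_T=k\ge1$, each spacing
$\ell_j$ has density $\frac kT(1-u/T)^{k-1}\le k/T$ on $(0,T)$. Thus
$\E(\ell_j^{-1/2}\mid N_T=k)\le2k/\sqrt T$, as in \cite[Proposition 3.1]{DL}. For $k=0$
we have $\ell_0=T$. Therefore
\[
\E\sum_{j=0}^{N_T}\kappa_j\le|\gamma|\,\E(N_T+1)
+\frac4{\sqrt T}\,\E\left[(N_T+1)^2\right]<\infty.
\]
By dominated convergence, $\E|\Delta_n|=o(1/\sqrt n)$. The difference of the two
expectations in \eqref{main2} is $\E[g(X_T)\Delta_n]$, and its absolute value is at most
$\|g\|_\infty\E|\Delta_n|$. This proves the theorem.
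\end{proof}

\begin{rmq}
The first-order expansion noted at the end of \cite{DL} also follows. With $\sigma=1$,
the function $u\mapsto\P(M_T<u\mid\G)=\prod_j\P(m_j<u\mid\G)$ is Lipschitz with constant
$2\sum_j\kappa_j$. Almost surely it has a derivative $\psi$ at $x$. By dominated
convergence, both expectations in \eqref{main} are therefore equal to
$\delta_n\,\E[g(X_T)\psi]+o(1/\sqrt n)$.
\end{rmq}

\end{document}
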